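# The quantum Navier–Stokes system with no-slip walls: construction of a weak solution

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the barotropic quantum Navier–Stokes equations in a smooth bounded domain in two or three dimensions, with the no-slip condition for the momentum and the Neumann condition for the density. The viscosities are comparable to the density, so they degenerate at vacuum, and they need not satisfy the Bresch–Desjardins relation. For arbitrary finite-energy data and every adiabatic exponent $\gamma\ge1$ we construct a global weak solution, without friction or cold pressure. The main tool is a Bresch–Desjardins estimate with a matrix weight, which treats the direction normal to the wall separately. We also prove weak–strong uniqueness.

## 1 Introduction

Viscous fluids are usually confined by walls, to which they stick. For constant viscosity, the no-slip condition causes little trouble in the theory of weak solutions. The situation changes when the viscosity vanishes with the density $\varrho$. The theory then rests on the Bresch–Desjardins (B-D) estimate [6], obtained by testing the momentum equation with $\nabla\log\varrho$. This field does not vanish at a wall. It produces a boundary integral, the wall shear stress times the tangential derivative of $\log\varrho$, for which no sign or bound is known.

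In this paper we overcome this obstacle for the quantum Navier–Stokes system [8], that is, for Korteweg fluids whose capillary force is given by the Bohm potential. We allow large data, vacuum and an arbitrary smooth shape of the container.

Without boundaries this system is well understood. Jüngel [16] constructed solutions on the torus, with test functions multiplied by the density. The usual weak formulation was reached with a cold pressure by Gisclon and Lacroix-Violet [12], and with friction by Vasseur and Yu [24]. Such terms were removed by Antonelli and Spirito [2] and by Lacroix-Violet and Vasseur [19]; see [1] for the whole space. Other capillarity laws are treated in [3, 17], the system without capillarity in [20, 25], and large strong solutions away from vacuum in [14, 15]. To our knowledge, none of these results allows a no-slip wall.

In bounded domains much less is available. Kotschote [18] obtained local strong solutions of Korteweg systems. Basarić and Tang [4] constructed dissipative solutions for quantum fluids with constant viscosity; their equations contain defect measures. Oschmann and Wendt [22] found weak solutions of a relaxed model. For degenerate viscosity without capillarity, Bresch, Desjardins and Gérard-Varet [5] treated the Dirichlet condition by adding friction and a further boundary condition, which removes the tangential derivative of the density.

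Our argument has a parallel in the work of Mucha, Pokorný and Zatorska [21]. In their model of a mixture, the entropy production controls the gradients of the partial pressures in all directions of the composition space but one. They recover the missing direction from the B-D estimate, within an approximation for which that estimate is legitimate. We use a similar approximation, and split directions in physical space. Let $\chi$ be a smoothed distance to the wall and $N=\nabla\chi$. We test the momentum equation with
$$B(x)\nabla\log\varrho,\qquad B=\chi^2 I\quad\text{or}\quad B=N\otimes N .$$
The first choice gives second derivatives of $\sqrt\varrho$ with a weight that vanishes at the wall. This yields interior compactness, but does not control the boundary conditions. The second choice is admissible because of the Neumann condition, and it gives the missing normal derivatives without any weight. Its curvature terms are controlled by the first estimate and Hardy's inequality.

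Two further ingredients come from earlier work. That capillarity damps the density goes back to [6], and was recently used for quasi-incompressible flows in [9, 10]. Test functions weighted or truncated by the density appear in [3, 6, 16, 19].

We thus consider, in $Q=(0,T)\times\Omega$,
$$
\begin{aligned}
&\partial_t\varrho+\operatorname{div}(\varrho u)=0,\\
&\partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)-\operatorname{div}\mathbb S+\nabla\varrho^\gamma=2\kappa\varrho\nabla\frac{\Delta\sqrt\varrho}{\sqrt\varrho},
\end{aligned}\tag{1}
$$
with
$$\varrho u=0,\quad \partial_n\sqrt\varrho=0\ \text{ on }\partial\Omega,\qquad (\varrho,\varrho u)|_{t=0}=(\varrho^0,m^0).\tag{2}$$
Here $u$ is the velocity, $\mathbb S$ is the viscous stress, $n$ is the outer normal and $\kappa>0$.

Section 2 contains the hypotheses and the results. Section 3 introduces two levels of approximation, which are solved in Sections 4 and 5. The directional B-D estimate is derived in Section 6. In Section 7 we remove the approximation, and in Section 8 we prove weak–strong uniqueness.

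## 2 Constitutive relations. Main result

Throughout, $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded domain of class $C^\infty$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $L^pX$ for $L^p(0,T;X)$. Repeated indices are summed and $(\nabla u)_{ik}=\partial_ku_i$. The symmetric and antisymmetric parts of $\nabla u$ are $D(u)$ and $W(u)$. We set
$$s=\sqrt\varrho,\qquad v=\nabla\log\varrho=2\nabla s/s,\qquad H^2_n=\{f\in H^2(\Omega):\partial_nf=0\}.$$

### 2.1 Pressure and internal energy

Let $\gamma\ge1$. Define $H\ge0$ by $H''(\varrho)=\gamma\varrho^{\gamma-2}$ and $H(1)=H'(1)=0$. Then $\varrho H'-H=\varrho^\gamma-1$ and $H'(\varrho)\ge\gamma\log\varrho$. The total energy is
$$E=\int_\Omega\Big(\tfrac12\varrho|u|^2+2\kappa|\nabla s|^2+H(\varrho)\Big).$$
It bounds $s$ in $H^1$ and $\varrho$ in $L^\gamma$.

### 2.2 Viscous stress

We take $\mathbb S=2\mu(\varrho)D(u)+\lambda(\varrho)\operatorname{div}u\,I$, where $\mu,\lambda\in C^1(0,\infty)$ and, for some $c_1,c_2>0$,
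$$c_1\varrho\le\mu(\varrho)\le c_2\varrho,\qquad c_1\varrho\le2\mu(\varrho)+d\lambda(\varrho)\le c_2\varrho.\tag{3}$$
Thus $\mathbb S=\varrho\,\mathcal A(\varrho)D(u)$, where $\mathcal A(\varrho)$ is a symmetric operator on symmetric matrices, uniformly bounded and uniformly positive. The standard case is $\mu=\nu\varrho$, $\lambda=0$.

### 2.3 Capillary stress

For positive densities,
$$2\varrho\nabla\frac{\Delta s}{s}=\operatorname{div}(\varrho\nabla v),\qquad \varrho\nabla v=\nabla^2\varrho-4\nabla s\otimes\nabla s.\tag{4}$$
By density, for $s\in H^2$ with $\inf s>0$ and $\varphi\in H^1_0$,
$$\int_\Omega\varrho\nabla v:\nabla\varphi=2\int_\Omega\Delta s\,(s\operatorname{div}\varphi+2\nabla s\cdot\varphi).\tag{5}$$

### 2.4 The wall

Fix $\chi\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. Put $N=\nabla\chi$ and $\partial_N=N\cdot\nabla$. The one-dimensional Hardy inequality, applied along the normals, gives for $1<q<\infty$
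$$\|f/\chi\|_q\le C\big(\|\partial_Nf\|_q+\|f\|_q\big),\qquad f\in W^{1,q}_0(\Omega).\tag{6}$$

### 2.5 Weak formulation and the main result

We assume that
$$s^0=\sqrt{\varrho^0}\in H^1,\quad\varrho^0\in L^\gamma,\quad m^0=s^0\Lambda^0,\quad\Lambda^0\in L^2,\quad\Lambda^0=0\text{ on }\{\varrho^0=0\}.\tag{7}$$
The corresponding energy is denoted by $E^0$.

A *weak solution* of (1)–(2) is a pair $(\varrho,u)$ with
$$\varrho\ge0,\qquad s\in L^\infty H^1,\qquad\varrho\in L^\infty L^\gamma,\qquad su\in L^\infty L^2,$$
together with a symmetric matrix field $\mathbb D\in L^2(Q)$, which represents $sD(u)$. The fields $u$, $\mathbb D$ and $\mathcal A(\varrho)\mathbb D$ are zero on $\{\varrho=0\}$. We require:

- the continuity equation: for all $\phi\in C_c^\infty([0,T)\times\overline\Omega)$,
$$\int_Q(\varrho\,\partial_t\phi+\varrho u\cdot\nabla\phi)+\int_\Omega\varrho^0\phi(0)=0;\tag{8}$$
- the identification of $\mathbb D$: for all symmetric $\Phi\in C^1(\overline Q)$,
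$$\int_Qs\,\mathbb D:\Phi=-\int_Q\big(\varrho u\cdot\operatorname{div}\Phi+2su\cdot\Phi\nabla s\big);\tag{9}$$
- the momentum equation: for all $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$ that vanish on $\partial\Omega$,
$$
\begin{aligned}
&\int_Q\Big(\varrho u\cdot\partial_t\varphi+\big(\varrho u\otimes u-s\mathcal A(\varrho)\mathbb D+4\kappa\nabla s\otimes\nabla s\big):\nabla\varphi\Big)\\
&\qquad+\int_Q\big(\varrho^\gamma\operatorname{div}\varphi+\kappa\nabla\varrho\cdot\nabla\operatorname{div}\varphi\big)+\int_\Omega m^0\cdot\varphi(0)=0;
\end{aligned}\tag{10}
$$
- the energy inequality: for a.e. $t$,
$$E(t)+\int_0^t\!\!\int_\Omega\mathcal A(\varrho)\mathbb D:\mathbb D\le E^0.\tag{11}$$

Both boundary conditions are part of this definition. Identity (9) contains the no-slip condition, since $\Phi$ is arbitrary at the wall. Identity (10) contains the Neumann condition, since $\operatorname{div}\varphi$ is arbitrary there.

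**Theorem 1.** *Let $T>0$, $\kappa>0$ and $\gamma\ge1$, and assume (3) and (7). Then (1)–(2) has a weak solution. Moreover,*
$$\chi\nabla^2\sqrt\varrho\in L^2(Q),\qquad\frac{\partial_N\sqrt\varrho}{\chi}\in L^2(Q),\qquad\frac{\varrho u}{\chi}\in L^2L^{6/5}.\tag{12}$$

**Theorem 2.** *Let $(R,U)\in C^\infty(\overline Q)$ solve (1)–(2), with $R>0$ on $\overline Q$. Then every weak solution with the same data coincides with $(R,U)$.*

**Remark 1.** Our estimates use $\kappa>0$ and the Bohm form of the capillary force. The no-slip problems with $\kappa=0$ or with a constant capillarity coefficient are not covered.

We shall use the following compactness result [23, Corollary 4]. Let $X_0\subset X_1\subset X_2$ be Banach spaces, with the first embedding compact. A set bounded in $L^2X_0$, with time derivatives bounded in $L^1X_2$, is relatively compact in $L^2X_1$. A set bounded in $L^\infty X_0$, with time derivatives bounded in $L^2X_2$, is relatively compact in $C([0,T];X_1)$.

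## 3 Approximation

As in [21], we make the continuity equation parabolic, compensate for this in the momentum equation, and use a Faedo–Galerkin scheme for the velocity. The density is confined by a singular source in its own equation, much as the temperature is in [21].

Fix $\varepsilon\in(0,\frac14)$. Let $\zeta\in C^\infty(\varepsilon,1/\varepsilon)$ be nondecreasing and zero on $[2\varepsilon,1/(2\varepsilon)]$. Let it tend to $-\infty$ at $\varepsilon$ and to $+\infty$ at $1/\varepsilon$. Put
$$Z(s)=\int_1^s\zeta,\qquad\omega(s)=\varepsilon(s+1/s).$$
On $(\varepsilon,1/\varepsilon)$ we have
$$0\le Z\le s|\zeta|,\qquad2\varepsilon\le\omega\le2,\qquad\omega\ge\tfrac12\ \text{ wherever }\zeta\ne0.\tag{13}$$

To define $s^0_\varepsilon$, truncate $s^0$ to $[2\varepsilon,1/(2\varepsilon)]$ and apply the Neumann heat semigroup for time $\varepsilon$. Then $s^0_\varepsilon\in H^2_n$ takes values in the same interval, and $s^0_\varepsilon\to s^0$ in $H^1\cap L^{2\gamma}$. Put $u^0_\varepsilon=\Lambda^0/s^0_\varepsilon$. The energy $E^0_\varepsilon$ of these data tends to $E^0$.

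The approximate problem consists of two equations.

- The equation for $s=\sqrt\varrho$ is
$$\partial_ts+u\cdot\nabla s+\tfrac12s\operatorname{div}u=\sigma:=\varepsilon\Delta s-\zeta(s),\qquad\partial_ns=0,\qquad s(0)=s^0_\varepsilon.\tag{14}$$
Equivalently, $\partial_t\varrho+\operatorname{div}(\varrho u)=2s\sigma$.
- The momentum equation, with $f=s\sigma u-\omega\varrho|u|^2u$, is
$$\int_Q\Big(\varrho u\cdot\partial_t\varphi+(\varrho u\otimes u-\mathbb S-\kappa\varrho\nabla v):\nabla\varphi+(f-\nabla\varrho^\gamma)\cdot\varphi\Big)+\int_\Omega s^0_\varepsilon\Lambda^0\cdot\varphi(0)=0.\tag{15}$$

**Theorem 3.** *There is a pair $(s,u)$ with $\varepsilon<s<1/\varepsilon$ a.e. and*
$$s\in L^2H^2_n,\qquad\partial_ts,\ \sigma\in L^2(Q),\qquad u\in L^2H^1_0,\qquad\nabla s,\ u\in L^4(Q),$$
*which satisfies (14) a.e. It satisfies (15) for every $\varphi\in L^2H^1_0\cap L^4(Q)$ that vanishes near $t=T$ and has $\partial_t\varphi\in L^2(Q)$. With $\eta_\varepsilon=2\gamma\varepsilon|\log\varepsilon|/\kappa$,*
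$$E(t)+\int_0^t\!\!\int_\Omega\mathbb S:D(u)\le e^{\eta_\varepsilon t}E^0_\varepsilon\quad\text{for a.e. }t.\tag{16}$$
*Moreover, with $C$ independent of $\varepsilon$,*
$$\|s\|_{L^\infty H^1}+\|su\|_{L^\infty L^2}+\|sD(u)\|_{L^2(Q)}+\|\omega^{-1/2}\sigma\|_{L^2(Q)}+\|(\omega\varrho)^{1/4}u\|_{L^4(Q)}\le C.\tag{17}$$

For the second level, let $X_M$ be spanned by the first $M$ eigenfunctions of the vector Dirichlet Laplacian. Let $P_M$ be the $L^2$ projection onto $X_M$; it is bounded on $H^1_0$ and on $H^{-1}$, uniformly in $M$. We seek $u(t)\in X_M$ with $u(0)=P_Mu^0_\varepsilon$ and
$$\frac d{dt}\int_\Omega\varrho u\cdot\varphi=\int_\Omega\Big((\varrho u\otimes u-\mathbb S-\kappa\varrho\nabla v):\nabla\varphi+(f-\nabla\varrho^\gamma)\cdot\varphi\Big),\qquad\varphi\in X_M.\tag{18}$$

**Theorem 4.** *Problem (14), (18) has a solution with*
$$s\in C([0,T];H^2_n)\cap C^1((0,T];H^1),\qquad u\in C^1([0,T];X_M),\qquad\varepsilon<s<1/\varepsilon.$$
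*It satisfies (16) with $E(0)$ in place of $E^0_\varepsilon$. It also satisfies (17) and*
$$\sqrt\varepsilon\,\|\Delta s\|_{L^2(Q)}+\|\zeta(s)\|_{L^2(Q)}\le C,\tag{19}$$
*with constants that depend on $\varepsilon$ and $M$ only through an upper bound for $E(0)$.*

## 4 Basic level of approximation

This section proves Theorem 4.

### 4.1 Local solution

By (14), the left side of (18) equals
$$\int_\Omega\varrho\,\partial_tu\cdot\varphi+\int_\Omega\big(2s\sigma-\operatorname{div}(\varrho u)\big)u\cdot\varphi.$$
Inverting the mass matrix, we write the system as
$$\partial_t(s,u)-(\varepsilon\Delta s,0)=\mathcal F(s,u).$$
The map $\mathcal F$ takes values in $H^1\times X_M$. It is locally Lipschitz on the open set
$$\{s\in H^2_n:\ \varepsilon<\min s,\ \max s<1/\varepsilon\}\times X_M.$$
The Neumann Laplacian is sectorial on $H^1$, with half-power space $H^2_n$. The theory of semilinear parabolic equations [13, §3.3] gives a unique local solution. It can be continued as long as it stays bounded in $H^2_n\times X_M$ and $s$ stays in a compact subinterval of $(\varepsilon,1/\varepsilon)$.

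### 4.2 Uniform estimates

Test (18) with $u$, and (14) with $-4\kappa\Delta s+2sH'(\varrho)$. The capillary terms cancel by (5), and the pressure terms cancel because $\varrho\nabla H'(\varrho)=\nabla\varrho^\gamma$. The term $s\sigma u$ in $f$ compensates the source of mass. Hence
$$
\begin{aligned}
\frac{dE}{dt}+\int_\Omega\big(\mathbb S:D(u)+\omega\varrho|u|^4\big)
&=\int_\Omega\big(-4\kappa\Delta s+2sH'\big)(\varepsilon\Delta s-\zeta)\\
&=-4\kappa\varepsilon\|\Delta s\|_2^2-\int_\Omega\Big(4\kappa\zeta'|\nabla s|^2+2sH'\zeta+2\varepsilon(H'+2\varrho H'')|\nabla s|^2\Big).
\end{aligned}
$$
Here $\zeta'\ge0$, $H'\zeta\ge0$, $H''\ge0$ and $H'\ge2\gamma\log\varepsilon$. So the right side is at most $-4\kappa\varepsilon\|\Delta s\|_2^2+\eta_\varepsilon E$. Gronwall's lemma gives (16), and it bounds the integrals of $\omega\varrho|u|^4$ and $\varepsilon|\Delta s|^2$.

Next, multiply (14) by $\zeta(s)$. By (13),
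$$\frac d{dt}\int_\Omega Z(s)+\|\zeta(s)\|_2^2\le\int_\Omega\big(Z-\tfrac12s\zeta\big)\operatorname{div}u\le\tfrac32\|\zeta(s)\|_2\,\|s\operatorname{div}u\|_2.$$
Since $Z(s^0_\varepsilon)=0$, we obtain (19). Finally, (13) gives
$$\omega^{-1/2}|\sigma|\le\sqrt\varepsilon\,|\Delta s|+\sqrt2\,|\zeta|,$$
which completes (17).

### 4.3 Global solvability

Since $s>\varepsilon$, the energy bounds $u$ in $X_M$. Let $L$ be a bound for $\|\operatorname{div}u\|_\infty/(2\varepsilon)$. Choose $k_-\in(\varepsilon,2\varepsilon)$ and $k_+\in(1/(2\varepsilon),1/\varepsilon)$ with $\zeta(k_-)\le-L$ and $\zeta(k_+)\ge L$.

The quantity $-\frac12s\operatorname{div}u-\zeta(s)$ is nonpositive where $s>k_+$ and nonnegative where $s<k_-$. Testing (14) with $(s-k_+)_+$ and $(k_--s)_+$ therefore gives $k_-\le s\le k_+$.

In this range the first component of $\mathcal F$ is bounded in $H^1$ by $C(1+\|s\|_{H^2})$. The variation of constants formula and Gronwall's lemma with the kernel $t^{-1/2}$ then bound $s$ in $H^2$. Thus the solution exists on $[0,T]$. $\square$

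## 5 Limit passage in the Galerkin approximation

We prove Theorem 3. Here $\varepsilon$ is fixed and $M\to\infty$, so the initial energies tend to $E^0_\varepsilon$.

**Convergence of the density.** By (17), (19) and Korn's inequality, $s_M$ is bounded in $L^2H^2_n$, and $u_M$ is bounded in $L^2H^1_0\cap L^4(Q)$. The inequality
$$\|\nabla s\|_4^2\le C\|s\|_\infty\|s\|_{H^2}$$
bounds $\nabla s_M$ in $L^4(Q)$. Then (14) bounds $\partial_ts_M$ in $L^2(Q)$.

Along a subsequence, $s_M\to s$ in $L^2H^1$ and a.e., and $u_M\rightharpoonup u$. By (19) and Fatou's lemma, $\varepsilon<s<1/\varepsilon$ a.e. Consequently $\zeta(s_M)\rightharpoonup\zeta(s)$ and $\sigma_M\rightharpoonup\sigma$ in $L^2(Q)$.

**Convergence of the velocity.** The fluxes in (18) are bounded in $L^2(Q)$, and $f_M$ is bounded in $L^{4/3}(Q)$. So $\partial_tP_M(\varrho_Mu_M)$ is bounded in $L^{4/3}H^{-1}$, and $P_M(\varrho_Mu_M)\to\varrho u$ in $L^2H^{-1}$. Therefore
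$$\int_Q\varrho_M|u_M|^2=\int_0^T\langle P_M(\varrho_Mu_M),u_M\rangle\to\int_Q\varrho|u|^2.$$
It follows that $u_M\to u$ in $L^2(Q)$, and hence in $L^q(Q)$ for $q<4$.

These convergences give (14), and they give (15) for test functions in $C^1([0,T];X_k)$ that vanish at $T$. Density extends (15) to $C^1([0,T];H^1_0)$. Mollification in time, after even reflection at $t=0$, extends it to the class stated in Theorem 3. Estimates (16) and (17) follow by lower semicontinuity. $\square$

## 6 Derivation of the directional B-D estimate

Let $(s,u)$ be given by Theorem 3. All constants in this section are independent of $\varepsilon$. Note that $sv=2\nabla s$ is bounded in $L^\infty L^2$.

The first lemma shows that a matrix weight does not spoil the structure of the inertial terms.

**Lemma 5.** *Let $B\in C^\infty(\overline\Omega)$ be a symmetric matrix field, and let $\log\varrho\in H^2$ and $u\in H^1_0$. Put*
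$$J=\int_\Omega\operatorname{div}(\varrho Bu)\,(u\cdot v+\operatorname{div}u)+\int_\Omega\varrho u\otimes u:\nabla(Bv).$$
*Then*
$$J\le-\int_\Omega\varrho\operatorname{tr}\big(BW(u)^TW(u)\big)+C_B\int_\Omega\varrho\big(|D(u)|^2+|u|^2\big).$$

*Proof.* Both sides are continuous in $(\log\varrho,u)\in H^2\times H^1_0$. We may therefore assume that $\varrho$ is smooth and $u\in C_c^\infty(\Omega)$.

Since $\partial_jv_k=\partial_kv_j$, the first integral in $J$ equals
$$-\int_\Omega\varrho(Bu)_ju_k\partial_kv_j-\int_\Omega(Bu)_j\,\partial_k(\varrho\,\partial_ju_k).$$
The second equals
$$\int_\Omega\varrho(Bu)_ju_k\partial_kv_j+\int_\Omega u_iu_k\,\partial_kB_{ij}\,\partial_j\varrho.$$
We add them and integrate by parts. The two terms containing $u_i\,\partial_kB_{ij}\,\partial_ju_k$ cancel, and
$$J=\int_\Omega\varrho\Big(\operatorname{tr}\big(B(\nabla u)^2\big)-u_k\,\partial_kB_{ij}\,\partial_ju_i-u_iu_k\,\partial_j\partial_kB_{ij}\Big).$$
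By the symmetry of $B$, the middle term involves only $D=D(u)$. With $W=W(u)$, the matrix $DW+WD$ is antisymmetric. Hence
$$\operatorname{tr}\big(B(\nabla u)^2\big)=\operatorname{tr}(BD^2)-\operatorname{tr}(BW^TW),$$
and the claim follows. $\square$

**Lemma 6.** *Let $B$ be as in Lemma 5 and positive semidefinite. Assume that $B\tau=0$ on $\partial\Omega$ for every tangent vector $\tau$. Then*
$$
\begin{aligned}
&\kappa\int_Q\varrho\nabla v:\nabla(Bv)+\int_Q\varrho\operatorname{tr}\big(BW(u)^TW(u)\big)\\
&\qquad\le C\Big(1+\|s\nabla(Bv)\|_{L^2(Q)}+\|\varrho^{1/4}Bv\|_{L^4(Q)}\Big).
\end{aligned}\tag{20}
$$

*Proof.* The function $\ell=\log\varrho$ belongs to $L^2H^2_n\cap L^4W^{1,4}$, and
$$\partial_t\ell=-u\cdot v-\operatorname{div}u+2\sigma/s\in L^2(Q).$$
The trace of $v=\nabla\ell$ is tangential, so $Bv\in L^2H^1_0\cap L^4(Q)$.

Let $\psi\in C_c^\infty(0,T)$ with $0\le\psi\le1$ and $\int|\psi'|\le2$. Let $\ell^h$ be a mollification of $\ell$ in time, and use $\psi B\nabla\ell^h$ in (15). We have
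$$\int_\Omega\varrho u\cdot B\nabla\partial_t\ell^h=-\int_\Omega\operatorname{div}(\varrho Bu)\,\partial_t\ell^h,$$
and $\operatorname{div}(\varrho Bu)\in L^2(Q)$. We may therefore let $h\to0$. Inserting the equation for $\ell$ gives
$$
\begin{aligned}
&\int_Q\psi\big(\kappa\varrho\nabla v:\nabla(Bv)+\gamma\varrho^\gamma v\cdot Bv\big)-\int_0^T\psi J\\
&\quad=\int_Q\psi'\varrho u\cdot Bv-\int_Q\psi\,\mathbb S:\nabla(Bv)-2\int_Q\psi\,s\sigma\big(B:D(u)+u\cdot\operatorname{div}B\big)\\
&\qquad-\int_Q\psi\big(s\sigma u+\omega\varrho|u|^2u\big)\cdot Bv.
\end{aligned}
$$

By (17) and $\omega\le2$, the first and third terms on the right are bounded. The second is at most $C\|s\nabla(Bv)\|_{L^2(Q)}$. By Hölder's inequality, the last is at most
$$C\Big(\|\omega^{-1/2}\sigma\|_{L^2(Q)}\|(\omega\varrho)^{1/4}u\|_{L^4(Q)}+\|(\omega\varrho)^{1/4}u\|^3_{L^4(Q)}\Big)\|\varrho^{1/4}Bv\|_{L^4(Q)}.$$
On the left we drop the nonnegative pressure term and use Lemma 5. All integrands are integrable for fixed $\varepsilon$, so we may let $\psi\uparrow1$. $\square$

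To close (20) we need weighted versions of inequalities used in [16, 24].

**Lemma 7.** *Let $s\in H^2_n$ with $\inf s>0$, and put $y=N\cdot v$. With $C=C(\Omega,\chi)$,*
$$\big\|\chi s|v|^2\big\|_2\le C\big(\|\chi s\nabla v\|_2+\|sv\|_2\big),\tag{21}$$
$$\|sy^2\|_2+\|sy/\chi\|_2\le C\big(\|s\nabla y\|_2+\|sv\|_2\big).\tag{22}$$

*Proof.* Since $\varrho v=\nabla\varrho$,
$$\int_\Omega\chi^2\varrho|v|^4=-\int_\Omega\varrho\operatorname{div}\big(\chi^2|v|^2v\big)\le C\big\|\chi s|v|^2\big\|_2\big(\|\chi s\nabla v\|_2+\|sv\|_2\big).$$
This is (21). Similarly, $y\in H^1_0$ and $\varrho y=\partial_N\varrho$, so
$$\int_\Omega\varrho y^4=-\int_\Omega\varrho\big(3y^2\partial_Ny+y^3\operatorname{div}N\big)\le C\|sy^2\|_2\big(\|s\nabla y\|_2+\|sv\|_2\big).$$
Finally, apply (6) to $sy\in H^1_0$, using $\partial_N(sy)=s\,\partial_Ny+\frac12sy^2$. $\square$

**Lemma 8.** *Uniformly in $\varepsilon$,*
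$$\|\chi s\nabla v\|_{L^2(Q)}+\big\|\chi s|v|^2\big\|_{L^2(Q)}+\|\chi\nabla^2s\|_{L^2(Q)}+\|\chi s\nabla u\|_{L^2(Q)}\le C,\tag{23}$$
$$\|\chi^{-1}\partial_Ns\|_{L^2(Q)}+\|\chi^{-1}\varrho u\|_{L^2L^{6/5}}\le C.\tag{24}$$

*Proof.* **Estimate in the interior.** Take $B=\chi^2I$, and put $\mathcal X=\|\chi s\nabla v\|_{L^2(Q)}$, which is finite for fixed $\varepsilon$. Then
$$\int_Q\varrho\nabla v:\nabla(\chi^2v)\ge\mathcal X^2-C\mathcal X.$$
By (21), the right side of (20) is at most $C(1+\mathcal X)$. So $\mathcal X$ and $\|\chi sW(u)\|_{L^2(Q)}$ are bounded. Estimate (23) now follows from (17), (21) and
$$\nabla^2s=\tfrac s2\nabla v+\tfrac s4v\otimes v.$$

**Estimate in the normal direction.** Take $B=N\otimes N$, so that $Bv=yN$. Put $\mathcal Y=\|s\nabla y\|_{L^2(Q)}$. From $N_i\partial_kv_i=\partial_ky-v_i\partial_kN_i$ we get
$$\nabla v:\nabla(yN)=|\nabla y|^2-(\nabla N\,v)\cdot\nabla y+y\,\nabla v:\nabla N.$$
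The last term contains tangential second derivatives of $\log\varrho$. We estimate it by (22) and the interior bound:
$$\int_Q\varrho|y||\nabla v|\le\|sy/\chi\|_{L^2(Q)}\,\mathcal X\le C(1+\mathcal Y).$$
By (22), the right side of (20) is also at most $C(1+\mathcal Y)$. Thus
$$\kappa\mathcal Y^2+\|sW(u)N\|^2_{L^2(Q)}\le C(1+\mathcal Y).$$
Consequently $sy^2$, $sy/\chi$ and $s\,\partial_Nu=sD(u)N+sW(u)N$ are bounded in $L^2(Q)$. Since $sy=2\partial_Ns$, this gives the first bound in (24).

**Estimate of the momentum.** Write
$$\partial_N(\varrho u)=s\,(s\,\partial_Nu)+(su)\,s^{1/2}\,(s^{1/2}y).$$
As $s$ is bounded in $L^\infty L^6$, the first term is bounded in $L^2L^{3/2}$. The three factors of the second term are bounded in $L^\infty L^2$, $L^\infty L^{12}$ and $L^4(Q)$, respectively. Their product is therefore bounded in $L^4L^{6/5}$. Now apply (6) to $\varrho u$ with $q=6/5$. $\square$

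## 7 Passage to the limit $\varepsilon\to0$

We prove Theorem 1. We restore the index $\varepsilon$ and set
$$\Lambda_\varepsilon=s_\varepsilon u_\varepsilon,\qquad\mathbb D_\varepsilon=s_\varepsilon D(u_\varepsilon),\qquad\mathbb K_\varepsilon=s_\varepsilon\nabla v_\varepsilon,\qquad\mathbb G_\varepsilon=\mathcal A(\varrho_\varepsilon)\mathbb D_\varepsilon+\kappa\mathbb K_\varepsilon.$$
The subscript "loc" refers to the sets $(0,T)\times K$, where $K$ is a ball with closure in $\Omega$. We pass to subsequences without relabelling. Fix a smooth function $\vartheta$ with $0\le\vartheta\le1$, $\vartheta=0$ on $[0,\frac12]$ and $\vartheta=1$ on $[1,\infty)$.

### 7.1 Limit in the interior

**Strong convergence of the density.** By (14) and (17),
$$\partial_ts_\varepsilon=-\operatorname{div}\Lambda_\varepsilon+\tfrac12\operatorname{tr}\mathbb D_\varepsilon+\sigma_\varepsilon$$
is bounded in $L^2H^{-1}$. Together with (23), this gives
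$$s_\varepsilon\to s\ \text{ in }C([0,T];L^2)\text{ and a.e.},\qquad\nabla s_\varepsilon\to\nabla s\ \text{ in }L^2_{\rm loc}.$$
Moreover, $\Lambda_\varepsilon\rightharpoonup\Lambda$ weakly-$*$ in $L^\infty L^2$, $\mathbb D_\varepsilon\rightharpoonup\mathbb D$ in $L^2(Q)$, and $\mathbb K_\varepsilon\rightharpoonup\mathbb K$ in $L^2_{\rm loc}$. With $\varrho=s^2$, identity (4) yields
$$s\mathbb K=\nabla^2\varrho-4\nabla s\otimes\nabla s\quad\text{in }\mathcal D'(Q).\tag{25}$$

In the equations below, $\Lambda$ and $\mathbb D$ are always multiplied by $\nabla s$ or by a function of $s$ that vanishes at $s=0$. Since $\nabla s=0$ a.e. on $\{s=0\}$, we may set both to zero there. We define $u=\Lambda/s$ on $\{s>0\}$ and $u=0$ elsewhere. Then $\varrho_\varepsilon u_\varepsilon\rightharpoonup\varrho u$, and (12) follows from Lemma 8.

**The artificial terms.** We have
$$\int_Q\omega_\varepsilon\varrho_\varepsilon=\varepsilon\int_Q(s_\varepsilon^3+s_\varepsilon)\le C\varepsilon.$$
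By (17) and Hölder's inequality,
$$\|s_\varepsilon\sigma_\varepsilon\|_{L^1(Q)}+\|s_\varepsilon\sigma_\varepsilon u_\varepsilon\|_{L^1(Q)}+\|\omega_\varepsilon\varrho_\varepsilon|u_\varepsilon|^3\|_{L^1(Q)}\le C\varepsilon^{1/4}.\tag{26}$$
This proves (8). Identity (9) holds for $(s_\varepsilon,u_\varepsilon)$, and it passes to the limit when $\Phi$ vanishes near $\partial\Omega$.

**The truncated momentum equation.** Let $b\in C_c^\infty(0,\infty)$, and put
$$p_b(r)=\int_0^r2\gamma z^{2\gamma-1}b(z)\,dz.$$
For $\varphi\in C_c^\infty([0,T)\times\Omega)$, the field $b(s_\varepsilon)\varphi$ is admissible in (15). Using (14), and writing $b,b',p_b$ for their values at $s_\varepsilon$, we get
$$
\begin{aligned}
&\int_Q\Big(b\,s_\varepsilon\Lambda_\varepsilon\cdot\partial_t\varphi+b\,(\Lambda_\varepsilon\otimes\Lambda_\varepsilon-s_\varepsilon\mathbb G_\varepsilon):\nabla\varphi+p_b\operatorname{div}\varphi\Big)+\int_\Omega b(s^0_\varepsilon)s^0_\varepsilon\Lambda^0\cdot\varphi(0)\\
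&\quad=\int_Qs_\varepsilon b'\Big(\tfrac12(\operatorname{tr}\mathbb D_\varepsilon)\Lambda_\varepsilon+\mathbb G_\varepsilon\nabla s_\varepsilon\Big)\cdot\varphi-\int_Q\big(bf_\varepsilon+s_\varepsilon b'\,s_\varepsilon\sigma_\varepsilon u_\varepsilon\big)\cdot\varphi.
\end{aligned}\tag{27}
$$

**Strong convergence away from vacuum.** Put $w_\varepsilon=b(s_\varepsilon)\varrho_\varepsilon u_\varepsilon$. All coefficients of $\varphi$ and $\nabla\varphi$ in (27) are bounded in $L^1_{\rm loc}$. Hence $\partial_tw_\varepsilon$ is bounded in $L^1(0,T;H^{-3}(K))$. Since $b$ has compact support in $(0,\infty)$,
$$|\nabla w_\varepsilon|\le C_b\Big(|s_\varepsilon\nabla u_\varepsilon|+|\Lambda_\varepsilon|\,|s_\varepsilon^{1/2}v_\varepsilon|\Big).$$
By (23), $s_\varepsilon^{1/2}v_\varepsilon$ is bounded in $L^4_{\rm loc}$. Thus $w_\varepsilon$ is bounded in $L^2(0,T;W^{1,4/3}(K))$.

For $d\le3$, the space $W^{1,4/3}(K)$ is compactly embedded in $L^2(K)$. So $w_\varepsilon$ converges strongly in $L^2_{\rm loc}$ to its weak limit $b(s)s\Lambda$. Replacing $b(r)$ by $b(r)/r$, we conclude that
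$$b(s_\varepsilon)\Lambda_\varepsilon\to b(s)\Lambda\quad\text{in }L^2_{\rm loc},\qquad\text{for every }b\in C_c^\infty(0,\infty).\tag{28}$$

We can now let $\varepsilon\to0$ in (27). The last integral vanishes by (26). In the products $b\Lambda_\varepsilon\otimes\Lambda_\varepsilon$, $s_\varepsilon b'\Lambda_\varepsilon\operatorname{tr}\mathbb D_\varepsilon$ and $s_\varepsilon b'\mathbb G_\varepsilon\nabla s_\varepsilon$, one factor converges strongly and the other weakly in $L^2_{\rm loc}$. The operator $\mathcal A(\varrho_\varepsilon)$ appears only through continuous, compactly supported functions of $s_\varepsilon$. Hence (27), without its last integral, holds for $s$, $\Lambda$, $\mathbb D$ and $\mathbb G=\mathcal A(\varrho)\mathbb D+\kappa\mathbb K$.

**Removal of the truncation.** In this limit identity take
$$b_\delta(r)=\vartheta(r/\delta)\big(1-\vartheta(\delta r)\big),\qquad\delta\to0.$$
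Then $b_\delta\to1$ on $(0,\infty)$, and $0\le p_{b_\delta}(s)\le\varrho^\gamma$ with $p_{b_\delta}(s)\to\varrho^\gamma$. The functions $rb_\delta'(r)$ are uniformly bounded and tend to zero pointwise.

The field $\frac12(\operatorname{tr}\mathbb D)\Lambda+\mathbb G\nabla s$ lies in $L^1_{\rm loc}$, so the right side tends to zero by dominated convergence. The left side converges for the same reason. With (25), we obtain (10) for all $\varphi\in C_c^\infty([0,T)\times\Omega)$.

### 7.2 Boundary conditions and energy

**The no-slip condition.** Let $\Phi\in C^1(\overline Q)$ be symmetric, and use $\vartheta(\chi/h)\Phi$ in (9). The term in which the derivative falls on the cut-off is bounded by
$$C\int_{Q\cap\{\chi<h\}}\frac{|\varrho u|}{\chi}.$$
By (12), it tends to zero as $h\to0$. The other terms converge by dominated convergence. This proves (9).

**The Neumann condition.** A smooth $\varphi$ that vanishes on $\partial\Omega$ can be written as $\varphi=\chi g$ with $g$ smooth. Put
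$$\varphi_h=F_h(\chi)g,\qquad F_h(r)=r\,\vartheta(r/h).$$
Then $\varphi_h$ vanishes near the wall and equals $\varphi$ on $\{\chi>h\}$. We have $|F_h'|\le C$ and $|F_h''(r)|\le C/r$. Thus $\partial_t\varphi_h$ and $\nabla\varphi_h$ are uniformly bounded, and
$$\nabla\operatorname{div}\varphi_h=F_h''(\chi)(N\cdot g)N+O(1).$$
The only unbounded term points in the direction $N$. Therefore
$$|\nabla\varrho\cdot\nabla\operatorname{div}\varphi_h|\le C\Big(s\,\frac{|\partial_Ns|}{\chi}+|\nabla\varrho|\Big),$$
and the right side is integrable by (12). All other coefficients in (10) belong to $L^1(Q)$. Letting $h\to0$ gives (10) for $\varphi$.

**The energy inequality.** Multiply (16) by a nonnegative function of time, integrate, and let $\varepsilon\to0$. We have $\eta_\varepsilon\to0$ and $E^0_\varepsilon\to E^0$. For $H(\varrho_\varepsilon)$ we use Fatou's lemma. For the other terms we use weak lower semicontinuity, noting that
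$$\mathbf 1_{\{s>0\}}\mathcal A(\varrho_\varepsilon)^{1/2}\mathbb D_\varepsilon\rightharpoonup\mathcal A(\varrho)^{1/2}\mathbb D\quad\text{in }L^2(Q).$$
This gives (11) and completes the proof of Theorem 1. $\square$

## 8 Comparison with smooth solutions

We prove Theorem 2 with the relative energy of [7, 11]. The point is to check that (9) and (10) leave no boundary terms. Put
$$V=\nabla\log R,\qquad g=H'(R)-\kappa\big(\operatorname{div}V+\tfrac12|V|^2\big),\qquad\Phi=\mathcal A(R)D(U).$$
A dot will denote $\partial_t+U\cdot\nabla$. The smooth solution satisfies
$$\dot U+\nabla g=\operatorname{div}\Phi+\Phi V.$$
Define
$$\Theta=s(u-U),\qquad\Gamma=2\nabla s-sV,\qquad\Xi=\mathbb D-sD(U),$$
and let $H(\varrho|R)=H(\varrho)-H(R)-H'(R)(\varrho-R)$. Since $V\cdot n=0$ on $\partial\Omega$,
$$
\begin{aligned}
\mathcal E&:=\int_\Omega\Big(\tfrac12|\Theta|^2+\tfrac\kappa2|\Gamma|^2+H(\varrho|R)\Big)\\
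&\;=E-\int_\Omega\varrho u\cdot U+\int_\Omega\varrho\big(\tfrac12|U|^2-g\big)+\int_\Omega(R^\gamma-1).
\end{aligned}
$$

Use (11), test (10) with $U$, and test (8) with $\frac12|U|^2-g$, each time with a cut-off in time. For a.e. $t$ we get
$$\mathcal E(t)\le\int_0^t\Big(I_1+I_2-\int_\Omega\Theta\otimes\Theta:\nabla U\Big),$$
where
$$I_1=-\int_\Omega\mathcal A(\varrho)\mathbb D:\Xi-\int_\Omega\varrho(u-U)\cdot(\operatorname{div}\Phi+\Phi V),$$
$$I_2=-\int_\Omega\Big(\varrho\dot g+\varrho^\gamma\operatorname{div}U+4\kappa\nabla s\otimes\nabla s:\nabla U+\kappa\nabla\varrho\cdot\nabla\operatorname{div}U\Big)+\frac d{dt}\int_\Omega R^\gamma.$$

**Estimate of $I_1$.** Identity (9) also holds with $U$ and $sD(U)$ in place of $u$ and $\mathbb D$, because $U=0$ on $\partial\Omega$. Subtracting the two identities gives
$$I_1=-\int_\Omega\mathcal A(\varrho)\Xi:\Xi-\int_\Omega s\big(\mathcal A(\varrho)-\mathcal A(R)\big)D(U):\Xi+\int_\Omega\Theta\cdot\Phi\Gamma.$$
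The map $\mathcal A$ is bounded and locally Lipschitz, and $R$ ranges in a compact subset of $(0,\infty)$. Hence
$$\varrho\,|\mathcal A(\varrho)-\mathcal A(R)|^2\le CH(\varrho|R).$$
Young's inequality now gives $I_1\le C\mathcal E$.

**Estimate of $I_2$.** Put $a=(V\cdot\nabla)U$. The continuity equation for $R$ gives $\dot V=-(\nabla U)^TV-\nabla\operatorname{div}U$ and
$$\dot g=-\gamma R^{\gamma-1}\operatorname{div}U-\kappa\big(\operatorname{div}(\dot V-a)-V\cdot a\big).$$
On $\partial\Omega$ we have $U=0$ and $V\cdot n=0$. Hence $a=0$ and $\dot V\cdot n=0$ there. We may thus integrate $\varrho\operatorname{div}(\dot V-a)$ by parts without a boundary term. Since $\frac d{dt}\int_\Omega R^\gamma=-(\gamma-1)\int_\Omega R^\gamma\operatorname{div}U$, we obtain
$$I_2=-\kappa\int_\Omega\Gamma\cdot D(U)\Gamma-(\gamma-1)\int_\Omega H(\varrho|R)\operatorname{div}U\le C\mathcal E.$$

Gronwall's lemma yields $\mathcal E=0$. Therefore $\varrho=R$ and $u=U$. $\square$
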